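\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The topological trace formula]{The Topological Trace Formula by Reflection and Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological trace formula of Goresky and MacPherson gives the Lefschetz number of a Hecke correspondence on the weighted cohomology of a locally symmetric space. We prove it for every neat arithmetic group and every weight profile. The only fixed point theorem used is the classical one for closed manifolds.

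Additivity reduces the problem to cohomology with compact supports. That case is treated, following Weselmann, by reflecting the Borel--Serre compactification in its walls. The formula for arbitrary weights then follows from the binomial theorem. We also correct the count of the components of the fixed point set.
\end{abstract}
\maketitle

\section{Introduction.}
\subsection{Geometric overview.}

\subsubsection{The problem.}
Let $X=\Gamma\bs D$ be an arithmetic locally symmetric space. Its reductive Borel--Serre compactification $\overline X$ is a singular space whose strata $X_P$ are smaller locally symmetric spaces. Hecke correspondences act on the weighted cohomology \cite{GHM} of $\overline X$, and Goresky and MacPherson \cite{GM} computed their Lefschetz numbers.

Their proof takes place on $\overline X$, where a component of the fixed point set may run through many strata. They use Saper's tilings \cite{Sa} to deform the correspondence, show that the deformation is weakly hyperbolic, apply the fixed point theorem for sheaves of \cite{LFP}, and evaluate its local terms by a spectral sequence on the link. The proof below needs none of these steps.

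\subsubsection{Cutting along the strata.}
We decompose the cohomology before looking at any fixed points. Lefschetz numbers are additive in exact sequences. So the number we want is a sum of Lefschetz numbers on the compactly supported cohomology of the strata $X_Q$, with coefficients in local systems. The weight profile affects only the choice of these local systems.

\subsubsection{Reflecting in the walls.}
The Borel--Serre compactification of $X_Q$ is a manifold with corners. Reflection in its walls produces a closed manifold, and $H^*_c(X_Q)$ is the part of the cohomology which is odd under every reflection. Near each fixed point on this closed manifold the correspondence is linear in horospherical coordinates, so the classical Lefschetz formula applies. After averaging over the reflections, a fixed point on a corner of codimension $k$ is counted with the sign $(-1)^k$ if all $k$ normal coordinates are expanded, and otherwise it is not counted.

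\subsubsection{Cancellation.}
A fixed point in $X_P$ may now have been counted several times, once for each stratum whose closure contains $X_P$. Consider a cusp of a modular curve. As a stratum in its own right, it contributes the trace on the high weights. If it is expanding, then the open stratum contributes in addition minus the trace on all the weights, leaving minus the trace on the low weights. In higher rank the same cancellation is expressed by the identity
\begin{equation}\label{eqn-binomial}
\sum_{J:\ I\subseteq J\subseteq I'}(-1)^{|J|}=
\begin{cases}(-1)^{|I'|}&\text{if }I=I',\\ 0&\text{otherwise,}\end{cases}
\end{equation}
valid for any two finite sets $I$ and $I'$.

\subsection{The terms in the formula.}\label{subsec-terms}

\subsubsection{Groups.}
Algebraic groups are printed in boldface and their real points in italics. Let $\mathbf G$ be a connected reductive group over $\QQ$ and let $\Gamma\subset\mathbf G(\QQ)$ be a neat arithmetic subgroup. Parabolic subgroups are always rational, and $\mathbf G$ is one of them.

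A parabolic subgroup $\mathbf P$ has unipotent radical $\mathbf U_P$, with real Lie algebra $\fn_P$, and Levi quotient $\mathbf L_P$. The projection $P\to L_P$ is written $y\mapsto\bar y$. Let $\mathbf S_P$ be the maximal $\QQ$-split central torus of $\mathbf L_P$, let $A_P=\mathbf S_P(\RR)^0$, and let $\Delta_P$ be the set of simple roots of $\mathbf S_P$ in $\fn_P$. We have $L_P=M_P\times A_P$, where $M_P$ is the common kernel of the squares of the rational characters. Write $a_e$ for the $A_P$-component of $e\in L_P$, and $a_y=a_{\bar y}$ for $y\in P$.

Put $\Gamma_P=\Gamma\cap P$ and $\Gamma_U=\Gamma\cap U_P$. The image $\Gamma_L=\Gamma_{L(P)}$ of $\Gamma_P$ is a neat arithmetic subgroup of $\mathbf L_P(\QQ)$. It acts freely on $D_P=L_P/K_PA_P$, where $K_P$ is a maximal compact subgroup, and the quotient is $X_P$. For $\mathbf P=\mathbf G$ these spaces are $D$ and $X$. An element $e\in L_P$ is \emph{elliptic} if its fixed point set $D_P^e$ is not empty.

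\subsubsection{Fixed points.}
Fix $g\in\mathbf G(\QQ)$. The Hecke correspondence $C[g]$ is the space $(\Gamma\cap g^{-1}\Gamma g)\bs D$ with the maps $c_1,c_2$ to $X$ induced by $x\mapsto x$ and $x\mapsto gx$. Write
\[ \Gamma g\Gamma\cap P=\coprod_i\Gamma_Pg_i\Gamma_P. \]
For a given $i$, put $\Gamma'_P=\Gamma_P\cap g_i^{-1}\Gamma_Pg_i$, let $\Gamma'_L$ be its image in $L_P$, and set
\[ r=r_i=[\Gamma_U:\Gamma'_P\cap U_P],\qquad
d=d_i=[\Gamma_L\cap\bar g_i^{-1}\Gamma_L\bar g_i:\Gamma'_L]. \]
The maps $z\mapsto z$ and $z\mapsto\bar g_iz$ define a correspondence $\Gamma'_L\bs D_P\rightrightarrows X_P$. The two maps agree at $\Gamma'_Lz$ exactly when some element of $\Gamma_L\bar g_i$ fixes $z$. The points for which this element is $\Gamma_L$-conjugate to $e$ form the \emph{fixed point constituent} $F_P(e)$.

For elliptic $e$, let $L_e$, $\Gamma_e$ and $\Gamma'_e$ be its centralizers in $L_P$, $\Gamma_L$ and $\Gamma'_L$. Let $K'_e$ be the stabilizer in $L_e$ of a point of $D_P^e$. The set of \emph{expanding roots} is
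\[ \Delta_P^+(e)=\{\alpha\in\Delta_P\mid\alpha(a_e)<1\}. \]

\subsubsection{Weights.}
Let $E$ be an irreducible algebraic representation of $\mathbf G$ over $\CC$. Fix a minimal parabolic subgroup $\mathbf P_0$ and put $\mathbf S_0=\mathbf S_{P_0}$. Conjugation embeds each $\mathbf S_P$ canonically in $\mathbf S_0$. A \emph{weight profile} is an element $\nu\in\chi^*(\mathbf S_0)\otimes\QQ$ such that $\mathbf S_G$ acts on $E$ by $\nu|\mathbf S_G$. If a character $\mu$ of $\mathbf S_P$ agrees with $\nu$ on $\mathbf S_G$, write
\begin{equation}\label{eqn-I}
\mu-\nu|\mathbf S_P=\sum_{\alpha\in\Delta_P}n_\alpha\alpha,\qquad
I_\nu(\mu)=\{\alpha\in\Delta_P\mid n_\alpha<0\}.
\end{equation}

Choose over $\CC$ a Borel subgroup of $\mathbf G$ inside $\mathbf P_0$, and in it a maximal torus containing a lift of $\mathbf S_0$. Let $\lambda$ be the highest weight of $E$, let $\rho$ be half the sum of the positive roots, and let $\ell$ be the length function on the Weyl group $W$. Conjugate $\mathbf P$ so that it contains $\mathbf P_0$. Let $W_P$ be the Weyl group of $\mathbf L_P$ and let $W_P^1$ be the set of shortest representatives of $W_P\bs W$. Let $V^L_\beta$ be the irreducible $\mathbf L_P$-module of highest weight $\beta$. Kostant's theorem \cite{Ko} states that
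\begin{equation}\label{eqn-Kostant}
H^q(\fn_P,E)\cong\bigoplus_{w\in W_P^1,\ \ell(w)=q}V^L_{w(\lambda+\rho)-\rho}.
\end{equation}
We write $I_\nu(w)$ for $I_\nu(\mu)$, where $\mu$ is the restriction of $w(\lambda+\rho)-\rho$ to $\mathbf S_P$.

\begin{thm}\label{thm-main}
The Lefschetz number of $C[g]$ on the weighted cohomology $W^\nu H^*(\overline X,E)$ is the finite sum
\[
\sum_{\{\mathbf P\}}\sum_i\sum_{\{e\}}r\,\chi_c(F_P(e))\,(-1)^{|\Delta_P^+(e)|}
\sum_{\substack{w\in W_P^1\\ I_\nu(w)=\Delta_P^+(e)}}
(-1)^{\ell(w)}\Tr\bigl(e^{-1};V^L_{w(\lambda+\rho)-\rho}\bigr).
\]
Here $\{\mathbf P\}$ runs over the $\Gamma$-conjugacy classes of parabolic subgroups, $\{e\}$ runs over the $\Gamma_L$-conjugacy classes of elliptic elements of $\Gamma_L\bar g_i\Gamma_L$, and $\chi_c$ is the Euler characteristic with compact supports. Moreover,
\begin{equation}\label{eqn-constituent}
F_P(e)\cong\coprod_{e'}\Gamma'_{e'}\bs L_{e'}/K'_{e'},\qquad
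\chi_c(F_P(e))=d\,\chi_c(\Gamma_e\bs L_e/K'_e),
\end{equation}
where $e'$ runs over the $\Gamma'_L$-conjugacy classes of those elements of $\Gamma_L\bar g_i$ which are $\Gamma_L$-conjugate to $e$.
\end{thm}

\subsection{Remark on the statement.}
This is Theorem 1.4 of \cite{GM}, with one correction. (We refer throughout to the arXiv version of May 2001.) The local term computed in Theorem 13.5 of that paper contains $\chi_c(F_P(e))$, exactly as above. In the final statement this factor is rewritten as $\chi_c(\Gamma'_e\bs L_e/K'_e)$ by means of Proposition 8.4(5), which identifies $F_P(e)$ with a single quotient. That is right when $F_P(e)$ is connected. In general all the quotients in (\ref{eqn-constituent}) must be counted: in the example of \S\ref{sec-example}, keeping only one gives the wrong Lefschetz number. Equivalently, the formula printed in \cite{GM} holds once its third sum is taken over the $\Gamma'_L$-conjugacy classes of elliptic elements of $\Gamma_L\bar g_i$.

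\subsection{Related literature.}
Arthur \cite{Ar} computed the Lefschetz numbers on $L^2$ cohomology, and Franke \cite{Fr} those on ordinary cohomology, by analytic methods. Their formulas are compared with Theorem \ref{thm-main} in \cite{GKM}. The approach to ordinary cohomology through the Borel--Serre compactification is due to Bewersdorff \cite{Be} and Harder. Harder's letter to Goresky and MacPherson, appended to \cite{Ha}, also belongs to this line of work; we have not compared our argument with it.

The closest earlier work is that of Weselmann \cite{We}, who glued copies of the Borel--Serre compactification into a closed manifold and applied the classical Lefschetz formula there. That idea, on which \S\S\ref{sec-reflect}--\ref{sec-compact} rest, is his, and Proposition \ref{prop-compact} is a variant of his formula and Bewersdorff's. We prove it in full. For the gluing construction see also \cite{BJ}. The reduction of weighted complexes to local systems on strata has an $\ell$-adic counterpart in Morel's work on the Baily--Borel compactification \cite{Mo}. Our calculation on a nilmanifold is a simpler relative of \cite[Lemma 13.7]{GM}. What we add is the deduction of the whole theorem from the case of compact supports by (\ref{eqn-binomial}), together with a short proof of that case in the form needed.

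Apart from standard topology and structure theory, we use the construction of Borel and Serre (\S\ref{subsec-BS}), the construction of the weighted complex (\S\ref{subsec-WC}), and the theorems of Kostant (\ref{eqn-Kostant}) and Nomizu (\S\ref{pf-compact}). No result of \cite{GM} is used.

\section{Notation and Terminology}\label{sec-notation}

\subsection{Parabolic subgroups}\label{subsec-parabolic}
We regard each $\Delta_P$ as a subset of $\Delta=\Delta_{P_0}$. The parabolic subgroups $\mathbf Q\supseteq\mathbf P$ correspond bijectively to the subsets $J=\Delta_P-\Delta_Q$ of $\Delta_P$. On $\mathbf S_Q\subseteq\mathbf S_P$ the roots in $J$ are trivial, and the remaining roots restrict to $\Delta_Q$. The group $\overline{\mathbf P}=\mathbf P/\mathbf U_Q$ is parabolic in $\mathbf L_Q$. It has Levi quotient $\mathbf L_P$, nilradical $\fn_P/\fn_Q$, and simple roots $J$. Every parabolic subgroup of $\mathbf L_Q$ arises in this way.

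\subsection{The Borel--Serre compactification}\label{subsec-BS}
The following facts are from \cite[\S\S1--9]{BS}. A point $x\in D$ determines a lift $i_x:L_P\to P$ which is stable under the Cartan involution at $x$. Identify $L_P$ with its lift. There is then a Cartan decomposition $M_P=\exp(\fp)K_P$, and the stabilizer of $x$ in $P$ is $K_PA_G$. The \emph{geodesic action} $x\cdot a=i_x(a)x$ is an action of $A'_P=A_P/A_G$ on $D$. It commutes with $P$, it is compatible with conjugation by $\mathbf G(\QQ)$, and it extends the geodesic action of $A'_Q$ when $\mathbf Q\supseteq\mathbf P$. The map
\begin{equation}\label{eqn-horo}
\fn_P\times\fp\times A'_P\to D,\qquad(\xi,\eta,a)\mapsto(\exp\xi\,\exp\eta\;x)\cdot a
\end{equation}
is a diffeomorphism. Put $e_P=D/A'_P$, so that $U_P\bs e_P=D_P$.

Let $a\in A'_P$ act on $t\in\RR^\Delta$ by multiplying $t_\alpha$ by $\alpha(a)^{-1}$ for $\alpha\in\Delta_P$, and fixing the other coordinates. The \emph{corner} of $\mathbf P$ is
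\[ D(P)=D\times_{A'_P}\bigl([0,\infty)^{\Delta_P}\times\{1\}^{\Delta-\Delta_P}\bigr),
\qquad[x\cdot a,t]=[x,at]. \]
For $\mathbf Q\supseteq\mathbf P$ the map $[x,t]\mapsto[x,t]$ embeds $D(Q)$ in $D(P)$, and $e_Q$ is the subset on which precisely the coordinates in $\Delta_Q$ vanish. The corners form an open cover of a Hausdorff manifold with corners $\widetilde D=\coprod_Pe_P$, on which $\mathbf G(\QQ)$ acts by $y[x,t]=[yx,t]$. The action of $\Gamma$ is free and properly discontinuous, and $\widetilde X=\Gamma\bs\widetilde D$ is compact. It has finitely many strata $Y_P=\Gamma_P\bs e_P$, one for each class $\{\mathbf P\}$. The bundle $Y_P\to X_P$ has compact fiber $\Gamma_U\bs U_P$, and collapsing these fibers gives $\overline X$.

\subsection{Hecke operators}
If $y$ acts on a manifold and linearly on a vector space $V$, and if $\omega$ is a $V$-valued form, then $y^*\omega$ denotes the pullback of $\omega$ followed by the action of $y^{-1}$ on $V$. For a representation $V$ of $\mathbf G$, forms on $X$ with coefficients in the associated local system are $\Gamma$-invariant $V$-valued forms on $D$.

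A \emph{Hecke function} is a finitely supported function $f$ on $\Gamma\bs\mathbf G(\QQ)$ which is invariant under right translation by $\Gamma$. It acts on invariant forms by
\[ T_f\,\omega=\sum_{y\in\Gamma\bs\mathbf G(\QQ)}f(y)\,y^*\omega. \]
If $f$ is the characteristic function $1_{\Gamma g\Gamma}$, then $T_f=(c_1)_*c_2^*$ is the action of $C[g]$.

The \emph{constant term} $f_P$ is obtained by restricting $f$ to $\Gamma_P\bs\mathbf P(\QQ)$ and summing along the fibers of the map to $\Gamma_L\bs\mathbf L_P(\QQ)$. It is a Hecke function for $(\mathbf L_P,\Gamma_L)$. Explicitly,
\begin{equation}\label{eqn-constant}
f_P(e)=\sum_{y\in\Gamma_U\bs\mathbf P(\QQ),\ \bar y=e}f(y).
\end{equation}
If $\mathbf P\subseteq\mathbf Q$, then $\mathbf P$ is the full preimage of $\overline{\mathbf P}$ in $\mathbf Q$. So the summation may be done in two stages:
\begin{equation}\label{eqn-transitive}
(f_Q)_{\overline P}=f_P.
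\end{equation}

The double coset $\Gamma_Pg_i\Gamma_P$ consists of $[\Gamma_P:\Gamma'_P]=r_i[\Gamma_L:\Gamma'_L]$ cosets $\Gamma_Py$. These are permuted transitively by $\Gamma_P$, so they are spread evenly over the $[\Gamma_L:\Gamma_L\cap\bar g_i^{-1}\Gamma_L\bar g_i]$ cosets in $\Gamma_L\bar g_i\Gamma_L$. Therefore
\begin{equation}\label{eqn-rd}
(1_{\Gamma g\Gamma})_P=\sum_ir_id_i\,1_{\Gamma_L\bar g_i\Gamma_L}.
\end{equation}

\subsection{Weighted cohomology}\label{subsec-WC}
Let $C^\bullet(\fn_P,E)=\wedge^\bullet\fn_P^*\otimes E$ be the Lie algebra cochain complex, on which $L_P$ acts through $i_x$. For $I\subseteq\Delta_P$, let $C^\bullet(\fn_P,E)_I$ be the sum of the weight spaces of $\mathbf S_P$ whose weights $\mu$ satisfy $I_\nu(\mu)=I$. These are subcomplexes of $L_P$-modules. The summand with $I=\emptyset$ consists of the weights $\ge\nu$.

We recall the weighted complex $\mathbf W^\bullet$ of \cite[\S\S12--14]{GHM}; see also \cite[\S\S1.4--1.5]{Na}. A section is an $E$-valued form $\omega$ on $X$ which, near each $Y_P$, is the pullback by $D\to e_P$ of a $U_P$-invariant form $\omega_P$ on $e_P$. The complex of $U_P$-invariant forms on $e_P$ is, $L_P$-equivariantly, the complex of forms on $D_P$ with values in $C^\bullet(\fn_P,E)$. One requires that $\omega_P$ take its values in $C^\bullet(\fn_P,E)_\emptyset$. The construction has two basic properties.
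\begin{enumerate}
\item $\mathbf W^\bullet$ is a complex of fine sheaves on $\overline X$. The cohomology of its global sections is $W^\nu H^*(\overline X,E)$.
\item The map $\omega\mapsto\omega_P$ identifies $\mathbf W^\bullet|X_P$ with the de Rham complex of $X_P$ with coefficients in $C^\bullet(\fn_P,E)_\emptyset$.
\end{enumerate}
For $y\in\mathbf G(\QQ)$ we have
\begin{equation}\label{eqn-natural}
(y^*\omega)_P=y^*(\omega_{yPy^{-1}}).
\end{equation}
The weight condition is invariant under conjugation, so $T_f$ preserves the global sections of $\mathbf W^\bullet$. This is the Hecke action on weighted cohomology. We denote its Lefschetz number by $L^\nu(f)$.

\subsection{Euler characteristics}\label{subsec-Euler}
Call a manifold \emph{tame} if it has finitely many components $F_j$ (possibly of different dimensions), each homeomorphic to a union of open simplices in a finite complex. The open faces of a compact manifold with corners are tame. For a locally constant function $\phi$ on a tame manifold $F$, put
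\[ \int_F\phi\,d\chi=\sum_j\phi(F_j)\chi_c(F_j). \]
By the long exact sequence for compact supports, this integral is additive over a finite stratification by tame manifolds. If $F$ is a fiber bundle over a connected tame manifold $B$, with fiber a closed manifold $F_b$, then
\begin{equation}\label{eqn-Fubini}
\int_F\phi\,d\chi=\chi_c(B)\int_{F_b}\phi\,d\chi,
\end{equation}
because each component of $F$ is a bundle over $B$ which is trivial over every open simplex.

\section{Correspondences on a closed manifold}\label{sec-closed}

\subsection{}\label{subsec-fix}
In this section $H$ is any group acting smoothly on a manifold $Z$ and linearly on a finite dimensional vector space $V$. Let $\Gamma\subset H$ act freely and properly discontinuously, with quotient $M$. Let $S\subset H$ satisfy $\Gamma S\Gamma=S$, with $\Gamma\bs S$ finite.

Let $C$ be the quotient of $S\times Z$ by the action $(y,z)\mapsto(\gamma_2y\gamma_1^{-1},\gamma_1z)$ of $\Gamma\times\Gamma$. The maps $c_1(y,z)=\Gamma z$ and $c_2(y,z)=\Gamma yz$ make $C$ a correspondence on $M$, and $c_1$ is a finite covering. The correspondence acts on forms by $T_S=\sum_{y\in\Gamma\bs S}y^*$. Since $\Gamma$ acts freely, the set on which $c_1=c_2$ is
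\begin{equation}\label{eqn-fix}
\Fix_\Gamma(S,Z)=\Gamma\bs\{(y,z)\in S\times Z\mid yz=z\}=\coprod_{\{y\}}\Gamma_y\bs Z^y.
\end{equation}
Here $\Gamma$ acts on $S$ by conjugation, $\{y\}$ runs over the conjugacy classes, and $\Gamma_y$ is the centralizer. If $yz=z$, put $\epsilon(y,z)=(-1)^n$, where $n$ is the number of real eigenvalues $>1$ of the derivative of $y$ at $z$, counted with multiplicity. The next lemma is classical.

\begin{lem}\label{lem-classical}
Suppose that $M$ is a closed manifold, and that near each of its fixed points every $y\in S$ is a semisimple linear map in suitable coordinates centered there. Then the Lefschetz number of $T_S$ on $H^*(M;V)$ is
\[ \int_{\Fix_\Gamma(S,Z)}\epsilon(y,z)\Tr(y^{-1};V)\,d\chi. \]
\end{lem}

\subsection{Proof}
Write $h=c_2c_1^{-1}$ for a local branch of a correspondence. When all fixed points are nondegenerate, Lefschetz's formula says that each contributes $\sgn\det(1-dh)$ times the trace on the coefficients. (As for a self-map, one pulls back the Thom class of the diagonal by $(c_1,c_2)$ and uses Poincar\'e duality and the K\"unneth formula. No orientation is needed, since $c_1$ is a covering.) We reduce to this case.

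Near a point of $F=\Fix_\Gamma(S,Z)$ there are coordinates $(u,v)$ in which $h(u,v)=(u,Bv)$, with $1-B$ invertible. Hence $F$ is a closed submanifold, given locally by $v=0$, and $\epsilon=\sgn\det(1-B)$ is locally constant. Choose a Morse function on $F$, extend its negative gradient to a vector field on $C$, and let $\psi_s$ be the flow. Replacing $c_2$ by $c_2\psi_s$ does not change the action on cohomology.

For small $s>0$, the new fixed points lie in finitely many of the above charts. Write $\psi_s(u,v)=(u_s,v_s)$. The vector field is tangent to $F$, so $v_s=v+O(s|v|)$, and the equation $v=Bv_s$ forces $v=0$. Thus the new fixed points are the critical points of the Morse function. At a critical point of index $j$, the derivative is block triangular with diagonal blocks $\exp(-s\,\mathrm{Hess})$ and $B+O(s)$. So this point is nondegenerate and has sign $(-1)^j\epsilon$. On each component of $F$, the sum of the signs $(-1)^j$ is the Euler characteristic. \qed

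\section{Reflecting the corners}\label{sec-reflect}

\subsection{}
We return to the notation of \S\ref{sec-notation}. Let $\Sigma=\{\pm1\}^\Delta$, with subgroups $\Sigma_P=\{\pm1\}^{\Delta_P}$ and character $\sgn(\sigma)=\prod_\alpha\sigma_\alpha$. Let $\widehat D$ be the quotient of $\widetilde D\times\Sigma$ which identifies $(z,\sigma)$ with $(z,\sigma')$ whenever $z\in e_P$ and $\sigma'\in\sigma\Sigma_P$. The group $\mathbf G(\QQ)\times\Sigma$ acts on $\widehat D$, and the part of $\widehat D$ lying over $e_P$ is $e_P\times\Sigma/\Sigma_P$. Put $\widehat X=\Gamma\bs\widehat D$.

\begin{lem}\label{lem-double}
The space $\widehat D$ is a smooth manifold without boundary on which $\mathbf G(\QQ)\times\Sigma$ acts smoothly. The action of $\Gamma$ is free and properly discontinuous, and $\widehat X$ is compact. For any finite dimensional representation $V$ of $\mathbf G$, there is an isomorphism, commuting with every $T_f$, between $H_c^*(X;V)$ and the $\sgn$-isotypic part of $H^*(\widehat X;V)$.
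\end{lem}

\subsection{Proof}
The map $([x,t],\sigma)\mapsto[x,\sigma t]$ identifies the open set lying over $D(P)$ with
\[ \widehat D(P)=D\times_{A'_P}\bigl(\RR^{\Delta_P}\times\{\pm1\}^{\Delta-\Delta_P}\bigr), \]
which is a smooth manifold by (\ref{eqn-horo}). For $\mathbf Q\supseteq\mathbf P$, the inclusion $[x,t]\mapsto[x,t]$ is a diffeomorphism from $\widehat D(Q)$ onto the open set where $t_\alpha\ne0$ for all $\alpha\in\Delta_P-\Delta_Q$. Also $\widehat D(P)\cap\widehat D(P')=\widehat D(Q)$, where $\mathbf Q$ is the smallest parabolic subgroup containing $\mathbf P$ and $\mathbf P'$. So the smooth structures agree. The action $\sigma y[x,t]=[yx,\sigma t]$ is smooth.

Two points of $\widehat D$ either have distinct images in $\widetilde D$ or lie in a common $\widehat D(P)$, so $\widehat D$ is Hausdorff. The projection $\widehat D\to\widetilde D$ is proper, so the assertions about $\Gamma$ follow from those for $\widetilde D$.

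Let $\pi:\widehat X\to\widetilde X$ be the projection, a proper map with finite fibers. The stalk of $\pi_*V$ at a point of $Y_P$ is $V\otimes\CC[\Sigma/\Sigma_P]$. Its $\sgn$-isotypic part is $V$ if $\mathbf P=\mathbf G$, and is zero otherwise. Hence the $\sgn$-isotypic part of $\pi_*V$ is the extension by zero of $V$ from $X$, which gives the isomorphism. On forms, it extends a compactly supported form by zero from $X\times\{1\}$ and antisymmetrizes under $\Sigma$. Both operations commute with $T_f$. \qed

\begin{lem}\label{lem-linear}
Let $\hat z\in\widehat D$ lie over $z\in e_P$. Let $y\in\mathbf G(\QQ)$ and $\sigma\in\Sigma$. Then $\sigma y$ fixes $\hat z$ if and only if $y\in P$, $yz=z$ and $\sigma\in\Sigma_P$. In that case there is a chart $\fn_P\oplus\fp\oplus\RR^{\Delta_P}$, centered at $\hat z$, in which $\sigma y$ is the semisimple linear map
\begin{equation}\label{eqn-linear}
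(\xi,\eta,(t_\alpha))\mapsto\bigl(\Ad(y)\xi,\ \Ad(k)\eta,\ (\sigma_\alpha\,\alpha(a_y)^{-1}t_\alpha)\bigr)
\end{equation}
for some $k\in K_P$. In this chart $e_P$ is the subspace $\fn_P\oplus\fp$, and $e_P\to D_P$ is the projection to $\fp$.
\end{lem}

\subsection{Proof}
The first assertion holds because $ye_P=e_{yPy^{-1}}$ and $\mathbf P$ is its own normalizer. Write $\hat z=[x,(0,t')]$ with $t'\in\{\pm1\}^{\Delta-\Delta_P}$, and lift $L_P$ by means of this point $x$. Since $yz=z$, we have $yx=x\cdot a=i_x(a)x$ for some $a\in A_P$. Hence $i_x(a)^{-1}y\in K_PA_G$. It follows that $y=k\,i_x(a_y)$ with $k\in K_P$, and that $yx=x\cdot a_y$. The two factors are semisimple and commute, so $y$ is semisimple. Moreover $\Ad(y)=\Ad(k)$ on $\fp$.

By (\ref{eqn-horo}), the map $(\xi,\eta,t)\mapsto[\exp\xi\,\exp\eta\;x,(t,t')]$ is a chart. Formula (\ref{eqn-linear}) follows from
\[ y\exp\xi\,\exp\eta\;x=\bigl(\exp(\Ad(y)\xi)\exp(\Ad(k)\eta)\,x\bigr)\cdot a_y. \qed \]

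\subsection{Finiteness}\label{subsec-finite}
Let $S=\Gamma g\Gamma$. The set $\Fix_\Gamma(S,\widetilde D)$ is closed in a finite covering of $\widetilde X$, so it is compact. Apply (\ref{eqn-linear}) with $\sigma=1$ and all $t_\alpha\ge0$. Locally this set is the product of a subspace of $\fn_P\oplus\fp$ with the orthant in those coordinates for which $\alpha(a_y)=1$. It is therefore a compact manifold with corners. Its part over $Y_P$,
\[ B_P=\Fix_{\Gamma_P}(S\cap P,e_P), \]
is a union of open faces, and so it is tame.

Take $\mathbf P=\mathbf G$. By (\ref{eqn-fix}), $S$ contains only finitely many conjugacy classes of elliptic elements $e$, and each $\Gamma_e\bs D^e$ is tame. The chart at $x\in D^e$ shows that $D^e=\exp(\fp^e)x$. Thus $D^e$ is connected, and the centralizer of $e$ acts transitively on it. Applying these remarks to $(\mathbf L_P,\Gamma_L)$, we find that
\begin{equation}\label{eqn-homogeneous}
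D_P^e\cong L_e/K'_e
\end{equation}
for elliptic $e\in\mathbf L_P(\QQ)$. We also find that for any Hecke function $f$ the number
\begin{equation}\label{eqn-m}
m_P(f,e)=f_P(e)\,\chi_c(\Gamma_e\bs D_P^e)
\end{equation}
is defined, and vanishes outside finitely many $\Gamma_L$-conjugacy classes, all of them elliptic.

\section{Cohomology with compact supports}\label{sec-compact}

\subsection{}
Let $V$ be any finite dimensional algebraic representation of $\mathbf G$. Denote by $L_c(f;V)$ the Lefschetz number of $T_f$ on $H_c^*(X;V)$. The group $U_P$ acts trivially on the composition factors of $V$ as a $P$-module. So for $y\in P$ the trace $\Tr(y^{-1};V)$ depends only on $e=\bar y$, and we denote it by $\Tr(e^{-1};V)$. The same applies to the eigenvalues of $\Ad(y)$ on $\fn_P$.

\begin{prop}\label{prop-compact}
For every Hecke function $f$,
\[ L_c(f;V)=\sum_{\{\mathbf P\}}(-1)^{|\Delta_P|}
\sum_{\substack{\{e\}\\ \Delta_P^+(e)=\Delta_P}}
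m_P(f,e)\det(1-\Ad(e);\fn_P)\Tr(e^{-1};V), \]
where $\{e\}$ runs over $\Gamma_L$-conjugacy classes in $\mathbf L_P(\QQ)$.
\end{prop}

\subsection{Proof}\label{pf-compact}
By linearity we may assume that $f=1_S$ with $S=\Gamma g\Gamma$.

\subsubsection*{Step 1: Averaging over the reflections}
By Lemma \ref{lem-double}, $L_c(f;V)$ is the Lefschetz number of $|\Sigma|^{-1}\sum_\sigma\sgn(\sigma)T_{\sigma S}$ on $\widehat X$. Lemma \ref{lem-linear} verifies the hypothesis of Lemma \ref{lem-classical}, so
\[ L_c(f;V)=\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\sgn(\sigma)
\int_{\Fix_\Gamma(\sigma S,\widehat D)}\epsilon(\sigma y,\hat z)\Tr(y^{-1};V)\,d\chi. \]
Cut each integral into the parts lying over the strata $Y_P$. The part over $Y_P$ is empty unless $\sigma\in\Sigma_P$, and then it consists of $|\Sigma/\Sigma_P|$ copies of $B_P$.

Put $s(b)=-1$ for $b>1$ and $s(b)=1$ for $b\le1$. Put $\epsilon_P(y)=(-1)^n$, where $n$ is the number of real eigenvalues $>1$ of $\Ad(y)$ on $\fn_P$. The eigenvalues of $\Ad(k)$ have absolute value $1$, so (\ref{eqn-linear}) gives
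\[ \epsilon(\sigma y,\hat z)=\epsilon_P(y)\prod_{\alpha\in\Delta_P}s\bigl(\sigma_\alpha\,\alpha(a_y)^{-1}\bigr). \]
The average over $\Sigma_P$ factors:
\[ \frac1{|\Sigma_P|}\sum_{\sigma\in\Sigma_P}\ \prod_{\alpha\in\Delta_P}
\sigma_\alpha\,s\bigl(\sigma_\alpha\,\alpha(a_y)^{-1}\bigr)
=\prod_{\alpha\in\Delta_P}\frac{s(\alpha(a_y)^{-1})-1}2. \]
A factor on the right is $-1$ if $\alpha(a_y)<1$, and is $0$ otherwise. Let $B_P(e)$ be the open and closed subset of $B_P$ on which $\bar y$ is $\Gamma_L$-conjugate to $e$. We have shown that
\[ L_c(f;V)=\sum_{\{\mathbf P\}}(-1)^{|\Delta_P|}
\sum_{\substack{\{e\}\\ \Delta_P^+(e)=\Delta_P}}\Tr(e^{-1};V)\int_{B_P(e)}\epsilon_P\,d\chi. \]

\subsubsection*{Step 2: Integrating along the nilmanifolds}
It remains to prove that
\begin{equation}\label{eqn-nil}
\int_{B_P(e)}\epsilon_P\,d\chi=\chi_c(\Gamma_e\bs D_P^e)\,f_P(e)\det(1-\Ad(e);\fn_P).
\end{equation}
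Both sides vanish unless $e$ is elliptic and $f_P(e)\ne0$, so assume this. The projection $e_P\to D_P$ induces a map $B_P(e)\to\Gamma_e\bs D_P^e$. This map is proper, because $B_P\to Y_P$ and $Y_P\to X_P$ are proper. It is a submersion, because in the chart of Lemma \ref{lem-linear} it is the projection $\fn_P^y\oplus\fp^k\to\fp^k$ of fixed subspaces. By Ehresmann's theorem it is a fiber bundle, possibly empty, over the connected manifold $\Gamma_e\bs D_P^e$.

Fix a point of $D_P^e$ and let $N\subset e_P$ be the fiber over it. Then $U_P$ acts simply transitively on $N$. The set $S_e=\{y\in S\cap P\mid\bar y=e\}$ preserves $N$, and by (\ref{eqn-constant}) it consists of $f_P(e)$ cosets $\Gamma_Uy$. Since $\Gamma_L$ acts freely on $D_P$, the fiber of our bundle is $\Fix_{\Gamma_U}(S_e,N)$. In the chart at a fixed point of $y\in S_e$, the manifold $N$ is the subspace $\fn_P$, on which $y$ acts by $\Ad(y)$. So Lemma \ref{lem-classical} applies again: the integral of $\epsilon_P$ over the fiber is the Lefschetz number of $T_{S_e}$ on $H^*(\Gamma_U\bs N;\CC)$.

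By Nomizu's theorem \cite{No}, the cohomology of the compact nilmanifold $\Gamma_U\bs N$ is computed by the finite dimensional complex $\wedge^\bullet\fn_P^*\otimes\CC$ of $U_P$-invariant forms. Choose $x\in D$ whose image $z$ lies in $N$. Then $i_x(e)$ fixes $z$, and every $y\in S_e$ lies in $U_P\,i_x(e)$. Hence $y^*$ acts on the invariant forms by the transpose of $\wedge^\bullet\Ad(e)$, whose alternating trace is $\det(1-\Ad(e);\fn_P)$. The Lefschetz number of $T_{S_e}$ is $f_P(e)$ times this determinant. Now (\ref{eqn-nil}) follows from (\ref{eqn-Fubini}). \qed

\section{Proof of Theorem \ref{thm-main}}

\begin{lem}\label{lem-additive}
For every Hecke function $f$,
\[ L^\nu(f)=\sum_{\{\mathbf Q\}}\sum_q(-1)^qL_c\bigl(f_Q;C^q(\fn_Q,E)_\emptyset\bigr), \]
where the term indexed by $\mathbf Q$ is a Lefschetz number on $X_Q$.
\end{lem}

\subsection{Proof}
The strata with $|\Delta_Q|\le k$ form an open subset of $\overline X$. Let $W_k$ be the complex of global sections of $\mathbf W^\bullet$ supported in it. These are the sections such that $\omega_Q=0$ whenever $|\Delta_Q|>k$, so by (\ref{eqn-natural}) they are preserved by $T_f$. Fine sheaves are soft. Properties (1) and (2) of \S\ref{subsec-WC} therefore give exact sequences
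\[ 0\to W_{k-1}\to W_k\to\bigoplus_{\{\mathbf Q\},\ |\Delta_Q|=k}
\Omega_c^\bullet\bigl(X_Q;C^\bullet(\fn_Q,E)_\emptyset\bigr)\to0, \]
where $\Omega_c^\bullet$ denotes compactly supported forms. The quotients have finite dimensional cohomology, so $L^\nu(f)$ is the sum of the Lefschetz numbers of the diagonal blocks of $T_f$ on them.

By (\ref{eqn-natural}),
\[ (T_f\,\omega)_Q=\sum_{y\in\Gamma\bs\mathbf G(\QQ)}f(y)\,y^*(\omega_{yQy^{-1}}). \]
The diagonal block consists of the terms for which $y\mathbf Qy^{-1}$ is $\Gamma$-conjugate to $\mathbf Q$. These are indexed by $\Gamma\bs\Gamma\mathbf Q(\QQ)=\Gamma_Q\bs\mathbf Q(\QQ)$. For $y\in\mathbf Q(\QQ)$, the form $y^*\omega_Q$ depends only on $\bar y$, because $\omega_Q$ is $U_Q$-invariant. So the diagonal block is $T_{f_Q}$. Filtering the coefficient complex by the degree $q$ gives the formula. \qed

\subsection{Inclusion--exclusion}
Apply Proposition \ref{prop-compact}, for the pair $(\mathbf L_Q,\Gamma_{L(Q)})$, to each term in Lemma \ref{lem-additive}. The $\Gamma_{L(Q)}$-classes of parabolic subgroups of $\mathbf L_Q$ are the $\Gamma_Q$-classes of parabolic subgroups $\mathbf P\subseteq\mathbf Q$. So the resulting double sum is over the $\Gamma$-classes of pairs $\mathbf P\subseteq\mathbf Q$. By \S\ref{subsec-parabolic}, such a class is the same as a class $\{\mathbf P\}$ together with a subset $J=\Delta_P-\Delta_Q$ of $\Delta_P$.

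The space $D_P$, the group $\Gamma_{L(P)}$ and the element $a_e$ are the same for $\overline{\mathbf P}\subseteq\mathbf L_Q$ as for $\mathbf P\subseteq\mathbf G$. By (\ref{eqn-transitive}), $m_{\overline P}(f_Q,e)=m_P(f,e)$, which does not depend on $\mathbf Q$. The simple roots of $\overline{\mathbf P}$ are the elements of $J$. Writing $\Str$ for the alternating trace on a graded module, we obtain
\begin{multline}\label{eqn-double}
L^\nu(f)=\sum_{\{\mathbf P\}}\sum_{\{e\}}m_P(f,e)\sum_{J\subseteq\Delta_P^+(e)}(-1)^{|J|}\\
\times\det(1-\Ad(e);\fn_P/\fn_Q)\Str\bigl(e^{-1};C^\bullet(\fn_Q,E)_\emptyset\bigr).
\end{multline}

The second line is the alternating trace of $e^{-1}$ on
\begin{equation}\label{eqn-tensor}
\wedge^\bullet(\fn_P/\fn_Q)^*\otimes C^\bullet(\fn_Q,E)_\emptyset.
\end{equation}
Without the subscript $\emptyset$, this graded $L_P$-module would be $C^\bullet(\fn_P,E)$. The torus $\mathbf S_Q$ acts trivially on the first factor. So (\ref{eqn-tensor}) is the sum of those $\mathbf S_P$-weight spaces of $C^\bullet(\fn_P,E)$ whose weights $\mu$ satisfy $I_\nu(\mu|\mathbf S_Q)=\emptyset$. Restriction to $\mathbf S_Q$ deletes the terms with $\alpha\in J$ from (\ref{eqn-I}), so this condition says that $I_\nu(\mu)\subseteq J$. The second line of (\ref{eqn-double}) is therefore
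\[ \sum_{I\subseteq J}\Str\bigl(e^{-1};C^\bullet(\fn_P,E)_I\bigr). \]
Now sum over $J$ with $I$ fixed. By (\ref{eqn-binomial}) only $I=\Delta_P^+(e)$ survives, and
\begin{equation}\label{eqn-final}
L^\nu(f)=\sum_{\{\mathbf P\}}\sum_{\{e\}}m_P(f,e)\,(-1)^{|\Delta_P^+(e)|}
\Str\bigl(e^{-1};C^\bullet(\fn_P,E)_{\Delta_P^+(e)}\bigr).
\end{equation}
The alternating trace is unchanged on passing to cohomology. By (\ref{eqn-Kostant}), it is the sum over $w$ in Theorem \ref{thm-main}.

\subsection{Counting the fixed points}\label{subsec-count}
Take $f=1_{\Gamma g\Gamma}$. By (\ref{eqn-rd}) and (\ref{eqn-m}), $m_P(f,e)$ is the sum of $r_id_i\,\chi_c(\Gamma_e\bs D_P^e)$ over those $i$ for which $e\in\Gamma_L\bar g_i\Gamma_L$. In view of (\ref{eqn-homogeneous}) and (\ref{eqn-final}), only (\ref{eqn-constituent}) remains to be proved.

The correspondence which \S\ref{subsec-fix} attaches to $\Gamma_L\bar g_i\Gamma_L$ is $(\Gamma_L\cap\bar g_i^{-1}\Gamma_L\bar g_i)\bs D_P$, and its fixed point set is $\coprod_{\{e\}}\Gamma_e\bs D_P^e$. The correspondence $\Gamma'_L\bs D_P$ is a $d$-sheeted covering of this one, and $F_P(e)$ is by definition the preimage of $\Gamma_e\bs D_P^e$. Hence $\chi_c(F_P(e))=d\,\chi_c(\Gamma_e\bs D_P^e)$.

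Finally, the preimage of $F_P(e)$ in $D_P$ is the union of the sets $D_P^{e'}$, for $e'\in\Gamma_L\bar g_i$ conjugate to $e$ under $\Gamma_L$. These sets are disjoint, since $\Gamma_L$ acts freely. The group $\Gamma'_L$ permutes them by conjugating $e'$, with stabilizers $\Gamma'_{e'}$. Together with (\ref{eqn-homogeneous}), this gives the decomposition in (\ref{eqn-constituent}) and completes the proof of Theorem \ref{thm-main}. \qed

\section{An example}\label{sec-example}

\subsection{A disconnected constituent}\label{subsec-example}
Let $\mathbf G=\mathbf{SL}_3$ and let $\Gamma$ be the principal congruence subgroup of level $3$. Let $\mathbf P$ be the standard parabolic subgroup with blocks of sizes $2$ and $1$. Then $\Gamma_P=\Gamma_L\ltimes3\mathbb Z^2$, where $\Gamma_L$ is the principal congruence subgroup of level $3$ in $SL_2(\mathbb Z)$. Take
\[ g=g_1=\begin{pmatrix}e&v\\0&1\end{pmatrix},\qquad
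e=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
v=\begin{pmatrix}1/2\\0\end{pmatrix}. \]
The element $e$ normalizes $\Gamma_L$, and $r=1$. An element $\gamma\in\Gamma_L$ lies in $\Gamma'_L$ exactly when $(1-e\gamma e^{-1})v\in3\mathbb Z^2$, that is, when $e\gamma e^{-1}$ fixes the first basis vector modulo $2$. Since $\Gamma_L$ maps onto $SL_2(\mathbb F_2)$, we have $d=3$. The set $D_P^e$ is a point. So $F_P(e)$ consists of three points, whereas $\Gamma'_e\bs L_e/K'_e$ is a single point.

\subsection{The omitted components do not cancel}
Keep this $g$. Let $E$ be trivial, and take $\nu$ so negative that every $I_\nu(w)$ is empty. Suppose that only one component of each constituent were retained in Theorem \ref{thm-main}. Only the terms with $\Delta_P^+(e)=\emptyset$ are nonzero. By \S\ref{subsec-count}, each of them would lose
\[ r\,n\,\chi_c(\Gamma_e\bs D_P^e)\det(1-\Ad(e);\fn_P), \]
where $n\ge0$ is the number of sheets omitted from the covering $F_P(e)\to\Gamma_e\bs D_P^e$.

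If $\mathbf P$ is minimal or equal to $\mathbf G$, then $d=1$ and $n=0$. If $e$ is central in $L_P$, then $F_P(e)=\Gamma'_L\bs D_P$ is connected, and again $n=0$. In all other cases $D_P$ is the hyperbolic plane, and $e$ acts as a rotation or a reflection. For a rotation, $D_P^e$ is a point and the eigenvalues on $\fn_P$ are not real, so the determinant is positive. For a reflection, $\Gamma_e\bs D_P^e$ is a line or a circle, so its $\chi_c$ is $\le0$. The eigenvalues are then $\pm b$ with $b=\alpha(a_e)\ge1$, so the determinant $1-b^2$ is also $\le0$.

Thus every loss is nonnegative. The constituent of \S\ref{subsec-example} has $n=2$ and determinant $2$. The sum would therefore fall short of the Lefschetz number by at least $4$.

\begin{thebibliography}{GKM}

\bibitem[Ar]{Ar} J. Arthur, The $L^2$-Lefschetz numbers of Hecke operators, Invent. Math. {\bf 97} (1989), 257--290.

\bibitem[Be]{Be} J. Bewersdorff, Eine Lefschetzsche Fixpunktformel f\"ur Hecke-Operatoren, Bonner Math. Schriften {\bf 164}, 1985.

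\bibitem[BJ]{BJ} A. Borel and L. Ji, {\it Compactifications of Symmetric and Locally Symmetric Spaces}, Birkh\"auser, Boston, 2006.

\bibitem[BS]{BS} A. Borel and J.-P. Serre, Corners and arithmetic groups, Comment. Math. Helv. {\bf 48} (1973), 436--491.

\bibitem[Fr]{Fr} J. Franke, Harmonic analysis in weighted $L_2$-spaces, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 31} (1998), 181--279.

\bibitem[GHM]{GHM} M. Goresky, G. Harder and R. MacPherson, Weighted cohomology, Invent. Math. {\bf 116} (1994), 139--213.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, Discrete series characters and the Lefschetz formula for Hecke operators, Duke Math. J. {\bf 89} (1997), 477--554.

\bibitem[LFP]{LFP} M. Goresky and R. MacPherson, Local contribution to the Lefschetz fixed point formula, Invent. Math. {\bf 111} (1993), 1--33.

\bibitem[GM]{GM} M. Goresky and R. MacPherson, The topological trace formula, arXiv:math/0105038; J. Reine Angew. Math. {\bf 560} (2003), 77--150.

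\bibitem[Ha]{Ha} G. Harder, {\it Eisensteinkohomologie und die Konstruktion gemischter Motive}, Lecture Notes in Math. {\bf 1562}, Springer, Berlin, 1993.

\bibitem[Ko]{Ko} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. {\bf 74} (1961), 329--387.

\bibitem[Mo]{Mo} S. Morel, Complexes pond\'er\'es sur les compactifications de Baily--Borel: le cas des vari\'et\'es de Siegel, J. Amer. Math. Soc. {\bf 21} (2008), 23--61.

\bibitem[Na]{Na} A. Nair, Weighted cohomology of arithmetic groups, Ann. of Math. {\bf 150} (1999), 1--31.

\bibitem[No]{No} K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, Ann. of Math. {\bf 59} (1954), 531--538.

\bibitem[Sa]{Sa} L. Saper, Tilings and finite energy retractions of locally symmetric spaces, Comment. Math. Helv. {\bf 72} (1997), 167--202.

\bibitem[We]{We} U. Weselmann, A twisted topological trace formula for Hecke operators and liftings from symplectic to general linear groups, Compos. Math. {\bf 148} (2012), 65--120.

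\end{thebibliography}
\end{document}
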